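\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[hidelinks]{hyperref}

\let\oldendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\oldendproof}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Odd quadrangulations and expanders are not odd-distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dam\'asdi proved that an odd wheel has no drawing in the plane in which every edge has odd integer length. We extend this to all odd quadrangulations of surfaces. One of them is the Gr\"otzsch graph, which answers the question of Rosenfeld and L\^e on triangle-free graphs with the least possible number of vertices. We also show that in every fixed dimension there are graphs of bounded degree and arbitrarily large girth with no such drawing. Finally, assuming the Bombieri--Lang conjecture, all blow-ups of a graph have such a drawing in the plane if and only if the graph is 3-colorable.
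\end{abstract}

\section{Introduction}

An \emph{odd drawing} of a finite graph in $\RR^d$ places the vertices at distinct points so that the distance between any two adjacent vertices is an odd integer. Edges may cross, and nothing is required of non-adjacent pairs. An \emph{odd-distance graph} is a graph that has an odd drawing in the plane.

These graphs come from a question of Erd\H{o}s and Rosenfeld about their chromatic number. Examples that need five and six colors were found by Ardal et al.\ \cite{ardal} and by Parts \cite{parts}, and then Davies \cite{davies} proved that no finite number of colors is enough. Piepmeyer \cite{piepmeyer} showed that every 3-colorable graph is an odd-distance graph.

Much less is known about the graphs that have no odd drawing. The first example is $K_4$, by a theorem of Graham, Rothschild and Straus \cite{grs}. The wheel $W_n$ consists of a cycle of length $n$ and a further vertex adjacent to the whole cycle, so $K_4=W_3$. Rosenfeld and L\^e \cite{rosenfeld} excluded $W_5$, and Dam\'asdi \cite{damasdi} excluded $W_n$ for every odd $n$. His proof rests on the arithmetic of triangles with odd sides. Rosenfeld and L\^e also asked whether some triangle-free graph fails to be an odd-distance graph. This question is repeated in \cite{damasdi}, and to our knowledge it has remained open.

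We show that the 4-cycles of an odd wheel are enough to exclude it. A \emph{quadrangulation} is a graph embedded in a closed surface so that every face is a disc bounded by a 4-cycle. Choose a direction for the boundary of each face, and call an edge \emph{twisted} if its two faces traverse it in the same direction. Reversing a face changes the status of four edges, so the parity of the number of twisted edges does not depend on our choices. The quadrangulation is \emph{odd} if this number is odd. This class is well known in the theory of colorings \cite{ahnno,moharseymour}. It contains every non-bipartite quadrangulation of the projective plane, in particular the odd wheels and the Gr\"otzsch graph.

\begin{theorem}\label{thm:main}
Odd quadrangulations are not odd-distance graphs. Moreover, there is an absolute constant $c>0$ with the following property. Let $H$ be an odd quadrangulation, and let a non-empty finite set $P_v\subset\RR^2$ be given for each vertex $v$. Then there are an edge $uv$ of $H$ and sets $A\subseteq P_u$, $B\subseteq P_v$ with $|A|\ge c|P_u|$ and $|B|\ge c|P_v|$ such that no distance between $A$ and $B$ is an odd integer.
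\end{theorem}

The first statement already decides the problem for several classes of triangle-free graphs.

\begin{corollary}\label{cor:trianglefree}
\begin{enumerate}
\item[(a)] The least number of vertices of a triangle-free graph that is not an odd-distance graph is $11$.
\item[(b)] A triangle-free graph embedded in the projective plane is an odd-distance graph if and only if it is 3-colorable. The same holds in any closed surface $\Sigma$, provided that all non-contractible cycles are longer than a constant depending on $\Sigma$.
\end{enumerate}
\end{corollary}

The second statement of Theorem \ref{thm:main} allows us to get rid of all short cycles.

\begin{theorem}\label{thm:girth}
There is an absolute constant $C$ such that for every odd quadrangulation $H$ and every $g$, some graph of girth at least $g$ and maximum degree at most $C\Delta(H)$ has a homomorphism to $H$ and is not an odd-distance graph.
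\end{theorem}

For $H=K_4$ we get graphs of bounded degree, arbitrarily large girth and chromatic number four, which is the least possible by Piepmeyer's theorem. Our method also gives explicit examples of large girth, in every dimension.

\begin{theorem}\label{thm:expander}
For every $d$ there is a $c_d>0$ such that every non-empty finite set $P\subset\RR^d$ has two subsets, not necessarily disjoint, each of size at least $c_d|P|$, with no odd distance between them. Consequently:
\begin{enumerate}
\item[(a)] A $k$-regular graph with eigenvalues $k=\lambda_1\ge\dots\ge\lambda_n$ has no odd drawing in $\RR^d$ if $k\ge1$ and $|\lambda_i|<c_dk$ for all $i\ge 2$.
\item[(b)] If $p\ge 4/(c_d^2n)$, then with probability tending to $1$ the random graph $G(n,p)$ has no odd drawing in $\RR^d$.
\end{enumerate}
\end{theorem}

The two subsets cannot be replaced by a single subset containing no odd distance, because the independence ratio of odd-distance graphs can be arbitrarily small \cite{davies}. The order $1/n$ in (b) is best possible for $d\ge2$, since $G(n,\frac1{2n})$ is 3-colorable with probability tending to $1$.

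Finally we consider the converse of Piepmeyer's theorem. The \emph{blow-up} $H(t)$ is obtained from $H$ by replacing each vertex with $t$ independent vertices and each edge with a complete bipartite graph. Unlike the results above, the next one is conditional.

\begin{theorem}\label{thm:blowup}
Assume the Bombieri--Lang conjecture. Then there is a $t$ such that for every graph $H$, the blow-up $H(t)$ is an odd-distance graph if and only if $H$ is 3-colorable.
\end{theorem}

Section \ref{section:matrices} is about matrices of bounded rank in general, with no reference to distances. In Section \ref{section:quad} we study quadrilaterals with odd sides, and we prove Theorem \ref{thm:main} and Corollary \ref{cor:trianglefree}. Theorems \ref{thm:girth} and \ref{thm:expander} are proved in Section \ref{section:girth}, and Theorem \ref{thm:blowup} in Section \ref{section:blowup}.

\section{Matrices of bounded rank}\label{section:matrices}

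Let $\Zt$ be the ring of rational numbers with odd denominator. A \emph{$c$-submatrix} of a matrix is a submatrix that uses at least a $c$-fraction of the rows and at least a $c$-fraction of the columns. The goal of this section is the following statement.

\begin{proposition}\label{prop:matrix}
For every $r$ and $\varepsilon>0$ there is a $c>0$ with the following property. If a complex matrix has rank at most $r$ and at least an $\varepsilon$-fraction of its entries lie outside $\Zt$, then it has a $c$-submatrix with no entry in $\Zt$.
\end{proposition}

\subsection*{Tame sets}

Let $K$ be $\QQ$ or $\CC$, and let $X\subseteq K$. A matrix is \emph{homogeneous} for $X$ if all of its entries lie in $X$ or none of them do. We say that $X$ is \emph{tame in $K$} if for every $r$ there is a $c>0$ such that every matrix over $K$ of rank at most $r$ has a homogeneous $c$-submatrix.

This is a form of the strong Erd\H{o}s--Hajnal property, which was proved for semialgebraic relations by Alon et al.\ \cite{appr} and for $p$-adically definable relations by Chernikov and Starchenko \cite{cs}. Lemmas \ref{lemma:density} and \ref{lemma:twotame} below are known from this theory (see \cite{cs}), and we include direct proofs. What we need in addition is that $\QQ$ is tame in $\CC$.

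\begin{lemma}\label{lemma:density}
Let $X$ be tame in $K$. For every $r$ and $\varepsilon>0$ there is a $c'>0$ such that every matrix over $K$ of rank at most $r$, with at least an $\varepsilon$-fraction of its entries outside $X$, has a $c'$-submatrix with no entry in $X$.
\end{lemma}

\begin{proof}
Cut the matrix into a homogeneous $c$-submatrix and at most two other submatrices, and repeat this with the other submatrices. After $k$ rounds we have fewer than $2^k$ homogeneous blocks, and they cover all but at most a $(1-c^2)^k$-fraction of the entries. Choose $k$ with $(1-c^2)^k\le\varepsilon/2$. Then some block with no entry in $X$ contains at least an $\varepsilon/2^{k+1}$-fraction of the entries. Hence it uses at least this fraction of the rows and of the columns.
\end{proof}

\subsection*{Approximation by rank one}

In the next lemma $|\cdot|$ is the usual absolute value if $K=\CC$, and the 2-adic absolute value if $K=\QQ$. The change of coordinates in the proof is modeled on that of Forster \cite{forster}.

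\begin{lemma}\label{lemma:rankone}
For every $r$ there is a $c>0$ such that every matrix $M$ over $K$ of rank at most $r$ has a $c$-submatrix which is either zero, or satisfies
\[
|M_{ij}-\alpha_i\beta_j|<|\alpha_i\beta_j|
\]
at every entry, for some non-zero $\alpha_i,\beta_j\in K$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Write $M_{ij}=\ip{a_i}{b_j}$, where $a_i,b_j\in K^r$ and $\ip{x}{y}=\sum x_ky_k$. If at least half of the $b_j$ are zero, we are done. Otherwise we discard the columns with $b_j=0$. Now remove bases of $K^r$ from the list of the $a_i$, one after the other, as long as possible. The rows that are left form a matrix of rank at most $r-1$. If they are at least half of the rows, we are done by induction, and otherwise we discard them. So we may assume that all $b_j$ are non-zero and that the list $a_1,\dots,a_m$ is partitioned into bases.

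Let $\|x\|=\max_k|x_k|$, and for $T\in GL_r(K)$ put
\[
\Phi(T)=\frac1m\sum_{i=1}^m\log\|Ta_i\|-\frac1r\log|\det T|.
\]
Every basis $e_1,\dots,e_r$ satisfies $|\det T|\,|\det(e_1,\dots,e_r)|\le r!\prod_k\|Te_k\|$, so $\Phi$ is bounded from below. Fix $s\in K$, depending only on $r$, with $L=|s|\ge\max(r,2)$. Choose $T$ with $\Phi(T)<\inf\Phi+\frac{\log L}{2r}$. Replacing $a_i$ by $Ta_i$ and $b_j$ by $(T^{\top})^{-1}b_j$, we may assume that $T$ is the identity $I$. Multiplying rows and columns by non-zero scalars does not affect the statement and changes $\Phi$ only by a constant. So we may also assume that $\|a_i\|=\|b_j\|=1$ for all $i,j$.

Let $y\in K^r$ with $\|y\|=1$, and let $\theta$ be the fraction of the indices $i$ with $|\ip{a_i}{y}|>1/L$. We claim that $\theta>\frac1{4r}$. Suppose for example that $|y_1|=1$, and let $Sx=(s\ip{x}{y},x_2,\dots,x_r)$. Then $|\det S|=L$. We have $\|Sa_i\|\le rL\le L^2$ for every $i$, and $\|Sa_i\|\le1$ if $|\ip{a_i}{y}|\le1/L$. Therefore
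\[
-\frac{\log L}{2r}<\Phi(S)-\Phi(I)\le2\theta\log L-\frac{\log L}{r},
\]
which proves the claim.

The unit ball of $K^r$ can be split into $N=N(r)$ parts of diameter at most $\frac1{2rL}$. (For $K=\QQ$ use residue classes modulo a power of $2$.) Keep the columns whose $b_j$ lies in the most popular part, and let $b^*$ be one of these vectors. Among the rows with $|\ip{a_i}{b^*}|>1/L$, keep those whose $a_i$ lies in the most popular part, and let $a^*$ be one of these vectors. We obtain a $\frac1{4rN}$-submatrix, on which
\[
|\ip{a_i}{b_j}-\ip{a^*}{b^*}|\le r\|a_i-a^*\|+r\|b_j-b^*\|\le\frac1L<|\ip{a^*}{b^*}|.
\]
So we can take $\alpha_i=\ip{a^*}{b^*}$ and $\beta_j=1$.
\end{proof}

\begin{lemma}\label{lemma:twotame}
The set $\{0\}$ is tame in $\CC$, and $\Zt$ is tame in $\QQ$.
\end{lemma}

\begin{proof}
A zero submatrix is homogeneous for any set, so consider the second outcome of Lemma \ref{lemma:rankone}. There no entry is zero, which proves the first statement. In the 2-adic case the ultrametric inequality gives $|M_{ij}|=|\alpha_i||\beta_j|$, and $\Zt=\{x\in\QQ:|x|\le1\}$. Let $\alpha$ and $\beta$ be medians of the numbers $|\alpha_i|$ and $|\beta_j|$. If $\alpha\beta\le1$, keep the rows with $|\alpha_i|\le\alpha$ and the columns with $|\beta_j|\le\beta$. Otherwise keep those with $|\alpha_i|\ge\alpha$ and $|\beta_j|\ge\beta$.
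\end{proof}

\subsection*{Rational and irrational entries}

We call the elements of $\CC\setminus\QQ$ irrational. To detect them we compare a matrix with one of its conjugates.

\begin{lemma}\label{lemma:conjugate}
Let $E\subset\CC$ be a finitely generated field. For every finite list of irrational elements of $E$, repetitions allowed, there is a field embedding $\sigma\colon E\to\CC$ that moves at least half of the members of the list.
\end{lemma}

\begin{proof}
Let $t=(t_1,\dots,t_k)$ be a transcendence basis of $E$, and choose complex numbers $t'=(t_1',\dots,t_k')$ that are algebraically independent over $E$. The embedding of $\QQ(t)$ that sends $t$ to $t'$ has finitely many extensions to $E$. Let $\sigma$ be one of them, chosen uniformly at random, and let $x\in E$.

If $\sigma(x)=x$, then $x$ is algebraic over $\QQ(t')$. As $t'$ is algebraically independent over $E$, this forces $x$ to be algebraic over $\QQ$. So transcendental elements are always moved. If $x$ is algebraic of degree $e\ge2$, then its minimal polynomial stays irreducible over $\QQ(t)$, and $\sigma(x)$ is uniformly distributed on its $e$ roots. Thus every member of the list is moved with probability at least $\frac12$.
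\end{proof}

\begin{lemma}\label{lemma:rational}
The set $\QQ$ is tame in $\CC$.
\end{lemma}

\begin{proof}
We use induction on $r$ again. Write $M_{ij}=\ip{a_i}{b_j}$ with $a_i,b_j\in\CC^r$. If a proper subspace contains at least half of the $a_i$ or at least half of the $b_j$, we keep these rows or columns and the rank drops below $r$. So assume that there is no such subspace. Let $\gamma=4^{-r}/2$ and $\varepsilon=\gamma/(r+1)^2$. There are two cases.

Suppose that at least an $\varepsilon$-fraction of the entries are irrational. Apply Lemma \ref{lemma:conjugate} to them, in the field generated by all entries. The matrix $M-\sigma(M)$ has rank at most $2r$, and at least an $\varepsilon/2$-fraction of its entries are non-zero. By Lemmas \ref{lemma:density} and \ref{lemma:twotame} it has a $c'$-submatrix with no zero entry, where $c'$ depends only on $r$. The corresponding entries of $M$ are all irrational.

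Now suppose that less than an $\varepsilon$-fraction of the entries are irrational. Choose rows $i_0,\dots,i_r$ and columns $j_0,\dots,j_r$ independently and uniformly, and put $I=(i_1,\dots,i_r)$ and $J=(j_1,\dots,j_r)$. With probability at least $4^{-r}$ both $a_{i_1},\dots,a_{i_r}$ and $b_{j_1},\dots,b_{j_r}$ are bases, and then the $r\times r$ matrix $M_{IJ}$ is invertible. So with probability at least $4^{-r}-(r+1)^2\varepsilon=\gamma$, the matrix $M_{IJ}$ is invertible and all $(r+1)^2$ chosen entries are rational. Fix $I$ and $J$ for which the conditional probability of this event is at least $\gamma$. Then $M_{IJ}$ is rational and invertible, the vector $M_{iJ}$ is rational for at least a $\gamma$-fraction of the rows $i$, and the vector $M_{Ij}$ is rational for at least a $\gamma$-fraction of the columns $j$. Since $M$ has rank $r$,
\[
M_{ij}=M_{iJ}\,M_{IJ}^{-1}\,M_{Ij}.
\]
So these rows and columns form a rational $\gamma$-submatrix.
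\end{proof}

\begin{proof}[of Proposition \ref{prop:matrix}]
Apply Lemma \ref{lemma:rational}, and if the resulting submatrix is rational, apply Lemma \ref{lemma:twotame} to it. This shows that $\Zt$ is tame in $\CC$. Now use Lemma \ref{lemma:density}.
\end{proof}

\section{Quadrilaterals with odd edge lengths}\label{section:quad}

Call two points $p,q\in\RR^d$ \emph{linked} if $|p-q|^2\in1+8\Zt$, where from now on $|p-q|$ is the Euclidean distance. Points at odd distance are linked, and no point is linked to itself. Since $|p-q|^2-1=(|p|^2-1)+|q|^2-2\ip{p}{q}$, every matrix with entries $(|p-q|^2-1)/8$ has rank at most $d+2$. So Proposition \ref{prop:matrix} gives the following.

\begin{lemma}\label{lemma:hole}
For every $d$ and $\varepsilon>0$ there is a $c>0$ with the following property. Let $P,Q\subset\RR^d$ be non-empty finite sets such that at least an $\varepsilon$-fraction of the pairs in $P\times Q$ are not linked. Then there are $A\subseteq P$ and $B\subseteq Q$ with $|A|\ge c|P|$ and $|B|\ge c|Q|$, and with no odd distance between them.
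\end{lemma}

It remains to find many pairs that are not linked. Let $\Gamma$ be the graph of linked pairs in the plane.

\subsection*{Valuations of the sides}

Identify the plane with $\CC$. Following Monsky \cite{monsky}, we extend the 2-adic valuation of $\QQ$ to a valuation $\nu\colon\CC\to\RR\cup\{\infty\}$. (For the use of valuations in coloring unit-distance graphs see \cite{madore}.) Thus $\nu(2)=1$, $\nu(xy)=\nu(x)+\nu(y)$ and $\nu(x+y)\ge\min(\nu(x),\nu(y))$, with equality if $\nu(x)\ne\nu(y)$. The residue field $\kappa=\{\nu\ge0\}/\{\nu>0\}$ has characteristic $2$.

The next lemma says that a quadrilateral in $\Gamma$ is 2-adically close either to a rhombus, possibly folded, or to four equal steps along a line.

\begin{lemma}\label{lemma:sides}
Let $z_1+z_2+z_3+z_4=0$, where $z_i\bar z_i\in1+8\Zt$ for each $i$. Then after renumbering, one of the following holds.
\begin{enumerate}
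\item[(i)] $\nu(z_1+z_2)>\nu(z_2)+1$ and $\nu(z_3+z_4)>\nu(z_4)+1$.
\item[(ii)] $\nu(z_i-z_1)\ge\nu(z_1)+1$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n_i=z_i\bar z_i$, so that $\nu(n_i-1)\ge3$ and $\nu(n_i)=0$. Conjugating $\sum z_i=0$ gives $\sum n_i/z_i=0$. In a vanishing sum the least valuation occurs at least twice. Applying this to both sums, we can number the $z_i$ so that
\[
a=\nu(z_1)=\nu(z_2)\le\nu(z_3)=\nu(z_4)=b.
\]
The number $\sum1/z_i=\sum(1-n_i)/z_i$ has valuation at least $3-b$. Using $\sum z_i=0$ we get
\[
z_1z_2z_3z_4\sum_i\frac1{z_i}=(z_1+z_2)(z_3z_4-z_1z_2)=-(z_1+z_2)(z_1+z_3)(z_2+z_3).
\]
Hence
\begin{equation}\label{formula:three}
\nu(z_1+z_2)+\nu(z_1+z_3)+\nu(z_2+z_3)\ge2a+b+3.
\end{equation}
Note that the sum of any two of the $z_i$ has the same valuation as the sum of the other two.

If $a<b$, then the second and third terms of (\ref{formula:three}) equal $a$. So $\nu(z_1+z_2)\ge b+3$ and (i) holds. If $a=b$ and some term of (\ref{formula:three}) exceeds $a+1$, then (i) holds after renumbering. Otherwise all three terms equal $a+1$. Then $\nu(z_i+z_1)=a+1$ for every $i$, and (ii) follows from $z_i-z_1=(z_i+z_1)-2z_1$.
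\end{proof}

\subsection*{Balanced signings}

A \emph{signing} of a graph assigns a number $F(p,q)\in\{1,-1\}$ to each ordered pair of adjacent vertices, so that $F(q,p)=-F(p,q)$. We call it \emph{balanced} if every closed walk $p_1p_2p_3p_4$ of length four satisfies
\[
F(p_1,p_2)+F(p_2,p_3)+F(p_3,p_4)+F(p_4,p_1)\equiv0\pmod4.
\]
Equivalently, an even number of the four terms are $-1$.

\begin{lemma}\label{lemma:signing}
The graph $\Gamma$ has a balanced signing.
\end{lemma}

\begin{proof}
The set $U=\{1+2t:\nu(t)\ge0\}$ is a subgroup of $\CC^\times$ containing $-1$. Let $\tau(1+2t)$ be the residue of $t$ in $\kappa$. Since $(1+2s)(1+2t)=1+2(s+t+2st)$, the map $\tau$ is a homomorphism from $U$ to the additive group of $\kappa$, and $\tau(-1)=1$. Choose an $\FF_2$-linear map $\varphi\colon\kappa\to\FF_2$ with $\varphi(1)=1$, and choose a representative of each coset of $U$ in $\CC^\times$. If $z_0$ is a representative and $u\in U$, put $f(uz_0)=\varphi(\tau(u))$. The function $f\colon\CC^\times\to\FF_2$ satisfies
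\[
f(uz)=f(z)+\varphi(\tau(u))\qquad(u\in U,\ z\in\CC^\times).
\]
In particular $f(-z)=f(z)+1$, so $F(p,q)=(-1)^{f(q-p)}$ is a signing of $\Gamma$.

Let $z_1,\dots,z_4$ be the steps of a closed walk in $\Gamma$, numbered as in Lemma \ref{lemma:sides}. We have to show that $\sum f(z_i)=0$. In case (i) the number $u=-z_1/z_2$ has $\nu(u-1)>1$, so $u\in U$ and $\tau(u)=0$. Thus $f(z_1)=f(-z_2)=f(z_2)+1$. In the same way $f(z_3)=f(z_4)+1$, and the sum is $0$. In case (ii) we have $z_i=(1+2t_i)z_1$ with $\nu(t_i)\ge0$. From $\sum z_i=0$ we get $\sum t_i=-2$, whose residue is $0$. So $\sum f(z_i)=4f(z_1)+\varphi(0)=0$.
\end{proof}

The following count is the one used to show that odd quadrangulations are not 3-colorable \cite{youngs,ahnno,moharseymour,dkt}.

\begin{lemma}\label{lemma:parity}
An odd quadrangulation has no balanced signing.
\end{lemma}

\begin{proof}
Add up the values of a balanced signing along the directed boundaries of all faces. Each face contributes $0$ modulo $4$. On the other hand, a twisted edge contributes $\pm2$ and any other edge contributes $0$. So the number of twisted edges is even.
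\end{proof}

\subsection*{Proof of main theorem}

Lemmas \ref{lemma:signing} and \ref{lemma:parity} prove the first statement of Theorem \ref{thm:main}. For the second we need to know that a balanced signing survives a small fraction of errors, where the fraction does not depend on the graph.

\begin{lemma}\label{lemma:stable}
Let $H$ be a graph, and let a non-empty finite set $P_v\subset\RR^2$ be given for each vertex $v$. Suppose that for every edge $uv$ at most a $\frac1{25}$-fraction of the pairs in $P_u\times P_v$ are not linked. Then $H$ has a balanced signing.
\end{lemma}

\begin{proof}
Let $\varepsilon=\frac1{25}$, and let $F$ be a balanced signing of $\Gamma$. For each non-isolated vertex $v$, averaging gives a point $s_v$ that is linked to at least a $(1-\varepsilon)$-fraction of $P_v$. Let $uv$ be an edge. Call $(p,q)\in P_u\times P_v$ \emph{good} if $s_u\,p\,q\,s_v$ is a walk in $\Gamma$. At most a $3\varepsilon$-fraction of the pairs are not good. The \emph{value} of a good pair is
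\[
F(s_u,p)+F(p,q)+F(q,s_v)\pmod4,
\]
which is $1$ or $-1$.

If $(p,q)$ and $(p',q)$ are good, then the closed walk $s_u\,p\,q\,p'$ shows that they have the same value. Similarly, good pairs $(p,q)$ and $(p,q')$ have the same value. Choose $p_0\in P_u$ such that $(p_0,q)$ is good for at least a $(1-3\varepsilon)$-fraction of the points $q\in P_v$. All good pairs $(p,q)$ with such a $q$ have the same value, and they form at least a $(1-6\varepsilon)$-fraction of $P_u\times P_v$. Let $F_H(u,v)$ be this value. It is the only value taken by more than half of the pairs, so $F_H(v,u)=-F_H(u,v)$.

Let $v_1v_2v_3v_4$ be a closed walk in $H$, with indices taken cyclically. Choose $p_i\in P_{v_i}$ independently and uniformly. With probability at least $1-24\varepsilon>0$, each pair $(p_i,p_{i+1})$ is good and has value $F_H(v_i,v_{i+1})$. When we add the four values, the terms containing the points $s_{v_i}$ cancel. Hence
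\[
\sum_i F_H(v_i,v_{i+1})\equiv\sum_i F(p_i,p_{i+1})\equiv0\pmod4,
\]
and $F_H$ is balanced.
\end{proof}

\begin{proof}[of Theorem \ref{thm:main}]
By Lemmas \ref{lemma:parity} and \ref{lemma:stable} there is an edge $uv$ such that more than a $\frac1{25}$-fraction of the pairs in $P_u\times P_v$ are not linked. Apply Lemma \ref{lemma:hole} with $d=2$ and $\varepsilon=\frac1{25}$.
\end{proof}

\subsection*{Wheels and triangle-free graphs}

Consider a non-bipartite quadrangulation of the projective plane. A cycle that bounds a quadrangulated disc has even length, so an odd cycle is non-contractible, and cutting along it leaves a disc. If we direct all faces clockwise in this disc, then the twisted edges are exactly the edges of the cycle. So the quadrangulation is odd.

For odd $n$, the wheel with center $o$ and cycle $a_1\dots a_n$ is such a quadrangulation, with faces $o\,a_{i-1}a_ia_{i+1}$. Thus Theorem \ref{thm:main} contains the theorem of \cite{damasdi}. The Gr\"otzsch graph has vertices $o,a_i,b_i$ and edges $a_ia_{i+1}$, $a_ib_{i\pm1}$, $ob_i$, with indices modulo $5$. It quadrangulates the projective plane with faces $a_{i-1}a_ia_{i+1}b_i$ and $o\,b_{i-1}a_ib_{i+1}$. In both examples the twisted edges are the edges $a_ia_{i+1}$.

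\begin{proof}[of Corollary \ref{cor:trianglefree}]
Recall that 3-colorable graphs are odd-distance graphs \cite{piepmeyer}. The Gr\"otzsch graph is a triangle-free odd quadrangulation on $11$ vertices, while every triangle-free graph on at most $10$ vertices is 3-colorable \cite{chvatal}. This gives (a).

For (b) it is enough to know that the graphs in question contain an odd quadrangulation whenever they are not 3-colorable. Gimbel and Thomassen \cite{gimbel} proved that a triangle-free graph in the projective plane is 3-colorable unless it contains a non-bipartite quadrangulation of the projective plane. Dvo\v{r}\'ak, Kr\'al' and Thomas \cite{dkt} proved that a triangle-free graph in $\Sigma$ whose non-contractible cycles are all long enough is 3-colorable, unless $\Sigma$ is non-orientable and some subgraph is an odd quadrangulation.
\end{proof}

\section{Graphs of large girth}\label{section:girth}

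\subsection*{Sparse graphs homomorphic to an odd quadrangulation}

We take a sparse random subgraph of a blow-up, as in the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl \cite{nesetril}.

\begin{proof}[of Theorem \ref{thm:girth}]
Let $c$ be the constant of Theorem \ref{thm:main}, and put $k=8/c^2$. Denote the vertex classes of $H(n)$ by $V_v$, and keep each edge of $H(n)$ independently with probability $k/n$. The following three statements hold with probability tending to $1$ as $n\to\infty$.

First, for each edge $uv$ of $H$, any two sets $A\subseteq V_u$ and $B\subseteq V_v$ of size at least $cn/2$ are joined by an edge. Indeed, this fails with probability at most $|E(H)|\,4^ne^{-kc^2n/4}=|E(H)|(4/e^2)^n$. Second, there are at most $n/6$ cycles shorter than $g$, since their expected number is bounded independently of $n$. Third, each $V_v$ contains at most $n/3$ vertices of degree more than $4k\Delta(H)$. Indeed, by Markov's inequality each vertex has such a degree with probability at most $\frac14$, and the degrees within $V_v$ are independent.

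Take an outcome with all three properties. Delete the vertices of degree more than $4k\Delta(H)$ and one vertex of each cycle shorter than $g$. At least $n/2$ vertices of each class remain. If the remaining graph had an odd drawing in the plane, then Theorem \ref{thm:main}, applied to the images of the classes, would contradict the first property. So the theorem holds with $C=4k$.
\end{proof}

\subsection*{Expanders}

\begin{proof}[of Theorem \ref{thm:expander}]
We start with a determinant argument in the manner of \cite{grs}. If $p_1,\dots,p_{d+3}\in\RR^d$ were pairwise linked, then the matrix with entries $1-|p_i-p_j|^2$ would be congruent to the identity modulo $2\Zt$. It would be invertible, although its rank is at most $d+2$. So among $d+3$ independent random points of $P$ there are always two that are not linked. Hence at least a $1/\binom{d+3}{2}$-fraction of the pairs in $P\times P$ are not linked, and Lemma \ref{lemma:hole} gives the two subsets.

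It follows that an $n$-vertex graph with an odd drawing in $\RR^d$ has vertex sets $A,B$ of size at least $c_dn$ with no edge between them. In (a), let $\lambda=\max_{i\ge2}|\lambda_i|$. By the expander mixing lemma \cite{hlw}, the number of adjacent pairs in $A\times B$ is at least $k|A||B|/n-\lambda\sqrt{|A||B|}$. This is positive if $\lambda<c_dk$. In (b), two such sets determine at least $(c_d^2n^2-n)/2$ possible edges. So for large $n$ they exist with probability at most $4^n\exp(-2n+2/c_d^2)$, which tends to $0$.
\end{proof}

Let $p$ and $q$ be primes congruent to $1$ modulo $4$, where $q$ is large and $p$ is a square modulo $q$. Lubotzky, Phillips and Sarnak \cite{lps} constructed a $(p+1)$-regular graph with $\lambda\le2\sqrt p$ and girth at least $2\log_pq$. If we fix $p>4/c_d^2$ and let $q$ grow, we get explicit graphs of bounded degree and arbitrarily large girth that have no odd drawing in $\RR^d$.

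\section{Blow-ups with odd edge lengths}\label{section:blowup}

The plan is to show that an odd drawing of a large blow-up lies almost entirely on a line or a circle, where three colors suffice. The second half of this plan needs no hypothesis.

\subsection*{Lines and circles}

\begin{lemma}\label{lemma:circle}
If a graph has an odd drawing with all vertices on a line or on a circle, then it is 3-colorable.
\end{lemma}

\begin{proof}
On a line every closed walk has an even number of steps, so the graph is bipartite. Consider a circle of radius $R$ around $0\in\CC$, and put $\rho=1/R^2$. If $p$ and $q$ are adjacent, then $u=q/p$ satisfies
\[
u+u^{-1}=2-n\rho,\qquad\text{where } n=|p-q|^2\equiv1\pmod 8.
\]
The product of these ratios along a closed walk is $1$. There are three cases.

If $\nu(\rho)<0$, then $\nu(u)=\pm\nu(\rho)$. So closed walks have even length.

If $\nu(\rho)>0$, then $\nu(u)=0$. Fix $s$ with $s^2=-\rho$ and write $u=1+sy$. The equation becomes $y^2=nu$. So $\nu(y)=0$, hence $u$ has residue $1$, and therefore $y$ has residue $1$ as well. A product of $k$ ratios has the form $1+sy'$, where $y'$ has the same residue as $k$. Again closed walks have even length.

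If $\nu(\rho)=0$, then $\nu(u)=0$. The residue of $u$ is a root of $X^2+\rho_0X+1$, where $\rho_0\ne0$ is the residue of $\rho$. The roots are $\xi$ and $\xi^{-1}$ for some $\xi\ne1$. Fix a vertex $p_0$, and send each vertex $p$ of its component to the residue of $p/p_0$. This is a homomorphism to the Cayley graph of the cyclic group generated by $\xi$, with generators $\xi^{\pm1}$. That graph has no loops and has maximum degree at most two, so it is 3-colorable.
\end{proof}

\subsection*{Complete bipartite graphs with rational edge lengths}

The Bombieri--Lang conjecture states that the rational points of a positive-dimensional variety of general type over a number field are not Zariski dense. We use only the following consequence. Recall that a curve is of general type if its geometric genus is at least $2$.

\begin{itemize}
\item[(U)] For all $m$ and $D$ there is an $N$ with the following property. If $X\subset\CC^m$ is an irreducible curve or surface of general type and of degree at most $D$, then $X\cap\QQ^m$ lies in a proper closed subset of $X$ whose components have total degree at most $N$.
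\end{itemize}

If $X$ is not defined over $\QQ$, then its rational points lie in its intersection with a different conjugate, and B\'ezout's theorem applies. The varieties $X$ defined over $\QQ$ fall into finitely many families, and for these (U) was deduced from the conjecture by Caporaso, Harris and Mazur \cite{chm} for curves and by Hassett \cite{hassett} for surfaces.

The next two lemmas are bipartite versions of arguments from the Erd\H{o}s--Ulam problem on sets with pairwise rational distances. There curves were treated by Solymosi and de Zeeuw \cite{solymosi}, surfaces by Tao \cite{tao} and Shaffaf \cite{shaffaf}, and uniform bounds by Ascher, Braune and Turchet \cite{abt}. A solution of that problem has recently been announced by Desai \cite{desai}. We do not rely on it, and we keep (U) as a hypothesis.

We regard $\RR^2$ as a subset of $\CC^2$ and use the coordinates $z=x+iy$ and $w=x-iy$. A real point $q$ is determined by either of its coordinates $z_q,w_q$, and the squared distance from $q$ is the polynomial $f_q=(z-z_q)(w-w_q)$. In both lemmas $P,Q\subset\RR^2$ are finite sets such that every distance between $P$ and $Q$ is rational.

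\begin{lemma}\label{lemma:curve}
Assume (U). For every $D$ there is an $N$ with the following property. Suppose that $|Q|>N$ and that an irreducible curve $Y\subset\CC^2$ of degree at most $D$ contains more than $N$ points of $P$. Then some line or circle contains all real points of $Y$ and all but at most $N$ points of $Q$.
\end{lemma}

\begin{proof}
In this proof bounded means bounded in terms of $D$. Let $G(z,w)$ be the irreducible polynomial defining $Y$, of degree $a$ in $z$ and degree $b$ in $w$. As $Y$ has two real points, $a,b\ge1$. By symmetry assume that $a\le b$. Call $q\in Q$ \emph{ordinary} if $G(z_q,w)$ has $b$ distinct roots. The leading coefficient and the discriminant of $G$ with respect to $w$ are non-zero polynomials in $z$, so only boundedly many points are not ordinary. Let $Q'$ be the set of ordinary points if $b\ge2$, and the set of ordinary points outside $Y$ if $b=1$.

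It suffices to show that $|Q'|\le4(D+1)$. Indeed, for large $N$ this forces $a=b=1$, and all but boundedly many points of $Q$ lie on $Y$. Then $G$ is a linear combination of $x^2+y^2,x,y,1$, and its real or imaginary part defines the required line or circle.

So suppose that $|Q'|>4(D+1)$. For $q\in Q'$ the polynomial $G(z_q,w)$ has a simple root $w'\ne w_q$. Then $\pi_q=(z_q,w')$ is a smooth point of $Y$ with local parameter $z-z_q$, and $f_q$ has a simple zero there. Choose distinct points $q_1,\dots,q_5\in Q'$ one by one, so that $G(z_{q_j},w_{q_i})\ne0$ for $i<j$. This is possible because each chosen point excludes at most $D$ others. Write $f_j$ and $\pi_j$ for $f_{q_j}$ and $\pi_{q_j}$. By our choice, $f_i(\pi_j)\ne0$ for $i<j$.

Let $E=\CC(f_1,\dots,f_5)$, a subfield of the function field of $Y$. The points $\pi_j$ give five distinct places of $E$, and $f_j$ has a simple zero at the $j$-th place. So the Galois extension $E'=E(\sqrt{f_1},\dots,\sqrt{f_5})$ is ramified over these places. By the Riemann--Hurwitz formula its genus $g'$ satisfies
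\[
2g'-2\ge[E':E]\left(-2+\tfrac52\right)>0.
\]
Let $X$ be the Zariski closure of the set of those $r\in\CC^5$ for which some $p\in Y$ has $r_j^2=f_j(p)$ for all $j$. It is a curve of bounded degree, and each of its components has function field $E'$. By (U) it has boundedly many rational points. But each $p\in P\cap Y$ gives the rational point $(|p-q_1|,\dots,|p-q_5|)$ of $X$, and at most two points $p$ give the same one. This is a contradiction if $N$ is large.
\end{proof}

\begin{lemma}\label{lemma:bipartite}
Assume (U). There are $N$ and $t\ge2N+3$ such that if $|P|=|Q|=t$, then some line or circle contains all but at most $N$ points of $P$ and all but at most $N$ points of $Q$.
\end{lemma}

\begin{proof}
First we show that one of the two sets lies on a curve of degree at most $D$, for an absolute constant $D\ge2$. This is clear if $Q$ is collinear. Otherwise take four points $q_1,\dots,q_4\in Q$, not all on a line. Let $X$ be the set of those $r\in\CC^4$ for which some $p\in\CC^2$ has $r_j^2=f_{q_j}(p)$ for all $j$. The differences $f_{q_i}-f_{q_j}$ are affine functions that determine $p$, so $p$ is a quadratic function of $r$. Thus $X$ is a surface of bounded degree. It is irreducible, because the $f_{q_j}$ are multiplicatively independent modulo squares.

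The surface $X$ is of general type (compare \cite{tao,abt}). Indeed, it is birational to a normal $(\mathbb{Z}/2\mathbb{Z})^4$-cover of $\mathbb{P}^1\times\mathbb{P}^1$, branched with index $2$ over the ten lines $z=z_{q_j}$, $z=\infty$, $w=w_{q_j}$, $w=\infty$. Over a crossing of two of these lines the cover is smooth or has ordinary double points, and elsewhere it is smooth. Its canonical class is the pull-back of the class of bidegree $(-2+\frac52,-2+\frac52)$, which is ample.

Every point of $P$ gives a rational point of $X$. So by (U) the set $P$ lies on a curve of bounded degree, as claimed.

Take $N$ from Lemma \ref{lemma:curve} for this $D$, and let $t=DN+3$. One of the two sets has more than $N$ points on an irreducible curve of degree at most $D$. By Lemma \ref{lemma:curve}, some line or circle $Z$ contains all but at most $N$ points of the other set. Now apply Lemma \ref{lemma:curve} to the complexification of $Z$, with the roles of the sets exchanged. We find that $Z$ contains all but at most $N$ points of the first set as well.
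\end{proof}

\begin{proof}[of Theorem \ref{thm:blowup}]
Take $N$ and $t$ from Lemma \ref{lemma:bipartite}. If $H$ is 3-colorable, then so is $H(t)$, and it is an odd-distance graph by \cite{piepmeyer}.

Conversely, consider an odd drawing of $H(t)$ in the plane, and let $P_v$ be the image of the class of $v$. We may assume that $H$ is connected and has an edge. For each edge $uv$, Lemma \ref{lemma:bipartite} gives a line or circle that misses at most $N$ points of $P_u$ and at most $N$ points of $P_v$. The curves belonging to two edges with a common vertex share at least $t-2N\ge3$ points, so they coincide. Hence a single line or circle meets every $P_v$. Choosing one point of each $P_v$ on it, we get an odd drawing of $H$ to which Lemma \ref{lemma:circle} applies.
\end{proof}

\section{Final remarks}

The proofs of Theorems \ref{thm:main}, \ref{thm:girth} and \ref{thm:expander} use only that adjacent vertices are linked. So these theorems remain true if we allow every edge length of the form $\sqrt{8k+1}$, where $k$ is a non-negative integer. Their constants are effective, but we have not tried to optimize them. How small can a graph of girth five be if it is not an odd-distance graph?

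Under (U), the map $H\mapsto H(t)$ reduces 3-colorability to the recognition of odd-distance graphs, so recognition is NP-hard. We have not been able to prove Theorem \ref{thm:blowup} without (U). The hypothesis enters only through Lemma \ref{lemma:bipartite}.

Theorems \ref{thm:girth} and \ref{thm:blowup} suggest a common extension, which we cannot prove even under (U). Let $H$ be any graph that is not 3-colorable. Are there graphs of arbitrarily large girth that have a homomorphism to $H$ and are not odd-distance graphs?

\begin{thebibliography}{99}

\bibitem{appr} Alon, N., Pach, J., Pinchasi, R., Radoi\v{c}i\'c, R., Sharir, M.: Crossing patterns of semi-algebraic sets. J. Combin. Theory Ser. A \textbf{111}, 310--326 (2005)

\bibitem{ahnno} Archdeacon, D., Hutchinson, J., Nakamoto, A., Negami, S., Ota, K.: Chromatic numbers of quadrangulations on closed surfaces. J. Graph Theory \textbf{37}, 100--114 (2001)

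\bibitem{ardal} Ardal, H., Ma\v{n}uch, J., Rosenfeld, M., Shelah, S., Stacho, L.: The odd-distance plane graph. Discrete Comput. Geom. \textbf{42}, 132--141 (2009)

\bibitem{abt} Ascher, K., Braune, L., Turchet, A.: The Erd\H{o}s--Ulam problem, Lang's conjecture and uniformity. Bull. Lond. Math. Soc. \textbf{52}, 1053--1063 (2020)

\bibitem{chm} Caporaso, L., Harris, J., Mazur, B.: Uniformity of rational points. J. Amer. Math. Soc. \textbf{10}, 1--35 (1997)

\bibitem{cs} Chernikov, A., Starchenko, S.: Regularity lemma for distal structures. J. Eur. Math. Soc. \textbf{20}, 2437--2466 (2018)

\bibitem{chvatal} Chv\'atal, V.: The minimality of the Mycielski graph. In: Graphs and Combinatorics. Lecture Notes in Math., vol. 406, pp. 243--246. Springer (1974)

\bibitem{damasdi} Dam\'asdi, G.: Odd wheels are not odd-distance graphs. Discrete Comput. Geom. \textbf{69}, 327--337 (2023)

\bibitem{davies} Davies, J.: Odd distances in colourings of the plane. Geom. Funct. Anal. \textbf{34}, 19--31 (2024)

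\bibitem{desai} Desai, A.: On rational distance sets in Euclidean space. arXiv:2612.20755 (2026)

\bibitem{dkt} Dvo\v{r}\'ak, Z., Kr\'al', D., Thomas, R.: Three-coloring triangle-free graphs on surfaces VI. 3-colorability of quadrangulations. arXiv:1509.01013

\bibitem{forster} Forster, J.: A linear lower bound on the unbounded error probabilistic communication complexity. J. Comput. System Sci. \textbf{65}, 612--625 (2002)

\bibitem{gimbel} Gimbel, J., Thomassen, C.: Coloring graphs with fixed genus and girth. Trans. Amer. Math. Soc. \textbf{349}, 4555--4564 (1997)

\bibitem{grs} Graham, R.L., Rothschild, B.L., Straus, E.G.: Are there $n+2$ points in $E^n$ with odd integral distances? Amer. Math. Monthly \textbf{81}, 21--25 (1974)

\bibitem{hassett} Hassett, B.: Correlation for surfaces of general type. Duke Math. J. \textbf{85}, 95--107 (1996)

\bibitem{hlw} Hoory, S., Linial, N., Wigderson, A.: Expander graphs and their applications. Bull. Amer. Math. Soc. \textbf{43}, 439--561 (2006)

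\bibitem{lps} Lubotzky, A., Phillips, R., Sarnak, P.: Ramanujan graphs. Combinatorica \textbf{8}, 261--277 (1988)

\bibitem{madore} Madore, D.A.: The Hadwiger--Nelson problem over certain fields. arXiv:1509.07023 (2015)

\bibitem{moharseymour} Mohar, B., Seymour, P.D.: Coloring locally bipartite graphs on surfaces. J. Combin. Theory Ser. B \textbf{84}, 301--310 (2002)

\bibitem{monsky} Monsky, P.: On dividing a square into triangles. Amer. Math. Monthly \textbf{77}, 161--164 (1970)

\bibitem{nesetril} Ne\v{s}et\v{r}il, J., R\"odl, V.: Chromatically optimal rigid graphs. J. Combin. Theory Ser. B \textbf{46}, 133--141 (1989)

\bibitem{parts} Parts, J.: A 6-chromatic odd-distance graph in the plane. Geombinatorics \textbf{31}, 124--137 (2022)

\bibitem{piepmeyer} Piepmeyer, L.: The maximum number of odd integral distances between points in the plane. Discrete Comput. Geom. \textbf{16}, 113--115 (1996)

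\bibitem{rosenfeld} Rosenfeld, M., L\^e Ti\^en, N.: Forbidden subgraphs of the odd-distance graph. J. Graph Theory \textbf{75}, 323--330 (2014)

\bibitem{shaffaf} Shaffaf, J.: A solution of the Erd\H{o}s--Ulam problem on rational distance sets assuming the Bombieri--Lang conjecture. Discrete Comput. Geom. \textbf{60}, 283--293 (2018)

\bibitem{solymosi} Solymosi, J., de Zeeuw, F.: On a question of Erd\H{o}s and Ulam. Discrete Comput. Geom. \textbf{43}, 393--401 (2010)

\bibitem{tao} Tao, T.: The Erd\H{o}s--Ulam problem, varieties of general type, and the Bombieri--Lang conjecture. Blog post, \url{https://terrytao.wordpress.com}, 20 December 2014

\bibitem{youngs} Youngs, D.A.: 4-chromatic projective graphs. J. Graph Theory \textbf{21}, 219--227 (1996)

\end{thebibliography}
\end{document}
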